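\documentclass[english, reqno]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of H\"older regularity]{A short proof of H\"older regularity for processes with bounded and measurable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the asymptotic H\"older estimate of Arroyo, Blanc and Parviainen for functions satisfying discrete Pucci-type inequalities, and in particular for solutions to a dynamic programming principle with bounded and measurable increments. We mollify the function at the scale of the step size, and combine the change of variables formula with the pigeonhole principle. No convex envelope, barrier function, covering lemma or probabilistic representation is needed.
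\end{abstract}

\section{Introduction}

By the theorem of Krylov and Safonov \cite{KS79,KS80}, solutions to uniformly elliptic equations in non-divergence form are H\"older continuous even if the coefficients are only measurable. Arroyo, Blanc and Parviainen \cite{ABP23} found the analogue of this theorem for the dynamic programming principle (DPP)
\begin{equation}\label{eq:dpp}
u(x)=\alpha\int u(x+\eps z)\,d\nu_x(z)+\beta\fint_{B_\eps(x)}u(y)\,dy+\eps^2f(x).
\end{equation}
Here $\eps>0$, $\beta\in(0,1]$, $\alpha=1-\beta$, the function $f$ is bounded, and each $\nu_x$ is a symmetric probability measure on the ball $B_\Lambda\subset\R^N$, with $\Lambda\geq1$. The equation describes a random walk whose step from $x$ is drawn from the rescaled measure $\nu_x$ with probability $\alpha$, and uniformly from $B_\eps$ otherwise. No continuity in $x$ is assumed. Solutions can then be discontinuous, which accounts for the term $\eps^\gamma$ below.

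The purpose of this paper is to give a simpler proof of the two main results of \cite{ABP23}. The first one reads as follows.

\begin{theorem}\label{thm:dpp}
There are $C>0$ and $\gamma\in(0,1)$, depending only on $N$, $\Lambda$ and $\beta$, with the following property. Let $\eps,R>0$, and let $u$ be a bounded Borel function solving \eqref{eq:dpp} in $B_{2R}$. Then, for all $x,z\in B_R$,
\begin{equation}\label{eq:holder}
|u(x)-u(z)|\leq\frac{C}{R^\gamma}\Big(\sup_{B_{2R}}|u|+R^2\|f\|_\infty\Big)\big(|x-z|^\gamma+\eps^\gamma\big).
\end{equation}
\end{theorem}

The second result contains the first. It is stated in terms of the extremal operators $\L_\eps^\pm$ of Definition~\ref{def:pucci}, and it also covers nonlinear problems such as tug-of-war games with noise.

\begin{theorem}\label{thm:pucci}
The estimate \eqref{eq:holder} holds, with the same constants, for every bounded Borel function $u$ such that
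\[
\L_\eps^+u\geq-|f|\quad\text{and}\quad\L_\eps^-u\leq|f|\quad\text{in }B_{2R}.
\]
\end{theorem}

The usual proofs of the Krylov-Safonov theorem, see \cite{CC95}, have three ingredients: an Alexandrov-Bakelman-Pucci (ABP) estimate, a barrier function and a covering argument. The proof in \cite{ABP23} builds a discrete version of each of them, and joins them by means of exit time estimates for the process. The later analytic proof in \cite{ABP22} removes the probability. It retains the $\eps$-ABP estimate and the barrier, as well as a Calder\'on-Zygmund decomposition stopped at scale $\eps$, whose error term has to be followed through an iteration on level sets. The same scheme is extended to random data clouds in \cite{ABP24}. For difference equations on a grid, see \cite{KT90}.

Our proof consists of two observations about a nonnegative supersolution $u$ and its mollification $U$ at scale $\eps$. The first is Lemma~\ref{lem:contact}: at a minimum point $x$ of $U+\frac a2|\cdot-y|^2$, the quantity
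\[
G=|U|+|\nabla U|+\|D^2U\|
\]
is at most $Ka$, with $K$ independent of $\eps$. This is the only place where the equation is used, and afterwards we deal with a smooth function.

The second observation is Lemma~\ref{lem:measure}. The map $x\mapsto x+\nabla U(x)/a$, which sends the minimum point to $y$, is close to the identity together with its derivative on the set $\{G\leq\delta a\}$, where $\delta$ is small. The other minimum points lie in $\{\delta a<G\leq Ka\}$. These intermediate sets are disjoint for well separated values of $a$, so one of them has small measure. For this value of $a$, the set $\{G\leq\delta a\}$ must therefore fill almost the whole unit ball. The barrier and the covering argument normally serve to pass from a small portion of the ball to a large one, and here we obtain a large portion at once. The decay of oscillation follows by applying this to $u-\inf u$ and to $\sup u-u$.

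Several of the ideas are taken from earlier work. Touching by paraboloids and computing the Jacobian of the map from contact points to vertices is the method of Cabr\'e \cite{Cab97} and Savin \cite{Sav07}. Discarding the $\alpha$-term at a contact point in order to bound an average over $B_\eps$ is done in \cite[Lemma 4.4]{ABP23} and in \cite{ABP22}, following Caffarelli and Silvestre \cite{CS09}. Selecting a small set among disjoint intermediate level sets is a device of De Giorgi \cite{DG57}, and Lemma~\ref{lem:measure} can be seen as a weak form of Lin's second derivative estimate \cite{Lin86}. The closest argument we know is that of Mooney \cite{Moo19}, extended to parabolic equations by Sen \cite{Sen26}. It dispenses with coverings in the PDE setting by comparing contact sets of different openings. It relies on envelopes of paraboloids, on the fact that supersolutions of a PDE have no upward corners, and on a radial comparison function to locate the contact points. We need none of these. To our knowledge, the mollification lemma and the application of the pigeonhole principle to the level sets of $G$ are new.

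The proof is contained in Sections~\ref{sec:contact}--\ref{sec:holder}, and the only result quoted in it is the change of variables inequality \eqref{eq:area}. In Section~\ref{sec:hitting}, which is not needed for the theorems, we also recover the hitting estimate on which \cite{ABP23} is based. We do not reprove the asymptotic Harnack inequality of \cite{ABP22}.

\section{Preliminaries}

We call a constant \emph{universal} if it depends only on $N$, $\Lambda$ and $\beta$. We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and $\osc_Au=\sup_Au-\inf_Au$. The norm $\|\cdot\|$ of a matrix is the operator norm, and $\|f\|_\infty=\sup|f|$. Functions are understood to be defined wherever the operators require.

\subsection{Extremal operators}

The following are the operators of \cite[Section 7]{ABP23}.

\begin{definition}\label{def:pucci}
For a locally bounded Borel function $u$, let
\[
\L_\eps^-u(x)=\frac1{\eps^2}\bigg(\alpha\inf_{z\in B_\Lambda}\frac{u(x+\eps z)+u(x-\eps z)}2+\beta\fint_{B_\eps(x)}u(y)\,dy-u(x)\bigg).
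\]
The operator $\L_\eps^+$ has a supremum in place of the infimum, so that $\L_\eps^+u=-\L_\eps^-(-u)$.
\end{definition}

Adding a constant to $u$ does not change $\L_\eps^\pm u$. Moreover, for $v(\xi)=u(x+r\xi)$ we have
\begin{equation}\label{eq:scaling}
\L^\pm_{\eps/r}v(\xi)=r^2\L_\eps^\pm u(x+r\xi).
\end{equation}
Since $\nu_x$ is symmetric, the integrand $u(x+\eps z)$ in \eqref{eq:dpp} can be replaced by $\frac12(u(x+\eps z)+u(x-\eps z))$. Hence a solution to the DPP satisfies $\L_\eps^-u\leq-f\leq\L_\eps^+u$, and Theorem~\ref{thm:dpp} follows from Theorem~\ref{thm:pucci}.

\subsection{Mollification and change of variables}

We fix an even function $\phi\in C_c^\infty(B_{1/2})$ with $\phi\geq0$ and $\int\phi=1$, and set $\phi_\eps(x)=\eps^{-N}\phi(x/\eps)$. If $w\geq0$ in $B_{\eps/2}(x)$ and $W=w*\phi_\eps$, then differentiating the kernel gives
\begin{equation}\label{eq:kernel}
W(x)+\eps^2\|D^2W(x)\|\leq\frac{C_0}{\eps^N}\int_{B_{\eps/2}(x)}w,
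\qquad C_0=\sup\phi+\sup\|D^2\phi\|.
\end{equation}

We will use the following consequence of the area formula, see \cite[Section 3.3]{EG92}. If $\Omega\subset\R^N$ is open, $\Phi\in C^1(\Omega;\R^N)$ and $E\subset\Omega$ is a Borel set, then
\begin{equation}\label{eq:area}
|\Phi(E)|\leq\int_E|\det D\Phi|\leq\sup_E\|D\Phi\|^N\,|E|.
\end{equation}

\section{Estimate at contact points}\label{sec:contact}

In this section and the next we consider bounded Borel functions $u$ such that, for some $\rho>0$,
\begin{equation}\label{eq:super}
u\geq0\ \text{ in }B_6\qquad\text{and}\qquad\L_\eps^-u\leq\rho\ \text{ in }B_5.
\end{equation}
For $\eps\leq1$, the function $U=u*\phi_\eps$ is smooth and nonnegative in $B_5$. We denote
\[
G=U+|\nabla U|+\|D^2U\|\qquad\text{and}\qquad a_0=\inf_{B_1}u+\rho.
\]

We do not claim that $U$ satisfies an equation. However, the next lemma shows that it behaves like a supersolution to a uniformly elliptic PDE where it is touched by a paraboloid from below.

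\begin{lemma}\label{lem:contact}
There are universal constants $\eps_0\in(0,1]$ and $K\geq1$ such that the following holds if $u$ satisfies \eqref{eq:super} with $\eps\leq\eps_0$. For every $a\geq a_0$ and every $y\in B_1$ there exists $x\in B_4$ with
\[
y=x+\frac{\nabla U(x)}a\qquad\text{and}\qquad G(x)\leq Ka.
\]
\end{lemma}

\begin{proof}
We assume that $\Lambda\eps\leq1$ and define
\[
q(x)=\frac a2|x-y|^2,\qquad m=\inf_{B_6}(u+q),\qquad w=u+q-m,\qquad W=w*\phi_\eps.
\]
Then $w\geq0$ in $B_6$. Since $q\leq2a$ in $B_1$, we have $m\leq\inf_{B_1}u+2a\leq3a$. The identity
\[
\frac{q(x+h)+q(x-h)}2=q(x)+\frac a2|h|^2
\]
shows that $W=U+q-m+\kappa$ for a constant $\kappa\geq0$. It also shows that $\L_\eps^-w\leq\rho+\frac12\Lambda^2a\leq2\Lambda^2a$ in $B_5$. Dropping the $\alpha$-term, which only involves values of $w$ in $B_6$ and is thus nonnegative, we get
\begin{equation}\label{eq:mean}
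\beta\fint_{B_\eps(\xi)}w\leq w(\xi)+2\Lambda^2a\eps^2\qquad\text{for }\xi\in B_5.
\end{equation}
If $x\in\ol{B_4}$ and $\xi\in B_{\eps/2}(x)$, then $\xi\in B_5$ and $B_{\eps/2}(x)\subset B_\eps(\xi)\subset B_6$. Therefore \eqref{eq:kernel} and \eqref{eq:mean} yield
\begin{equation}\label{eq:key}
W(x)+\eps^2\|D^2W(x)\|\leq C_1\big(w(\xi)+a\eps^2\big)
\qquad\text{for }x\in\ol{B_4},\ \xi\in B_{\eps/2}(x),
\end{equation}
with $C_1=2\Lambda^2|B_1|C_0/\beta$. We set $\eps_0=\min\{\Lambda^{-1},(2C_1)^{-1/2}\}$ and apply \eqref{eq:key} twice.

First, choose $x_0\in B_6$ with $w(x_0)\leq a\eps^2$. Then $q(x_0)\leq w(x_0)+m\leq4a$, so that $|x_0-y|<3$ and $x_0\in B_4$. By \eqref{eq:key} with $x=\xi=x_0$, we have $W(x_0)\leq2C_1a\eps^2$. Now let $x$ be a minimum point of $W$ in $\ol{B_4}$. Then
\[
W(x)\leq2C_1a\eps^2\leq a,\qquad\text{and so}\qquad U(x)+q(x)\leq W(x)+m\leq4a.
\]
It follows that $U(x)\leq4a$ and $|x-y|<3$. In particular $x\in B_4$, and thus $\nabla W(x)=0$. This means that $\nabla U(x)=a(y-x)$, whence also $|\nabla U(x)|\leq3a$.

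Second, $W(x)$ is a weighted average of $w$ over $B_{\eps/2}(x)$, so this ball contains a point $\xi$ with $w(\xi)\leq W(x)\leq2C_1a\eps^2$. With this $\xi$, \eqref{eq:key} gives $\|D^2W(x)\|\leq C_1(2C_1+1)a$. Since $D^2U=D^2W-aI$, the claim holds with $K=8+C_1(2C_1+1)$.
\end{proof}

\section{De Giorgi oscillation lemma}\label{sec:degiorgi}

From now on $\eps_0$ and $K$ are the constants of Lemma~\ref{lem:contact}. We first show that $G$ is bounded in as large a portion of $B_1$ as we wish.

\begin{lemma}\label{lem:measure}
For every $\theta\in(0,1)$ there is $M=M(\theta)\geq2$, depending only on $\theta$ and on universal constants, such that if $u$ satisfies \eqref{eq:super} with $\eps\leq\eps_0$, then
\[
|B_1\cap\{G>Ma_0\}|<\theta|B_1|.
\]
\end{lemma}

\begin{proof}
Let $\delta=\theta/(4N)$, let $n$ be the least integer larger than $2\cdot4^N(1+K)^N/\theta$, and put $M=(K/\delta)^n$. As $a$ runs through the $n$ values $(K/\delta)^ja_0$, $j=0,\dots,n-1$, the sets
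\[
E=B_4\cap\{\delta a<G\leq Ka\}
\]
are pairwise disjoint. We may therefore fix one of these values for which $|E|\leq|B_4|/n$, and then
\begin{equation}\label{eq:small}
(1+K)^N|E|<\frac\theta2|B_1|.
\end{equation}
We define
\[
F=B_1\cap\{G\leq\delta a\}\qquad\text{and}\qquad\Phi(x)=x+\frac{\nabla U(x)}a.
\]

By Lemma~\ref{lem:contact}, every $y\in B_{1-\delta}$ equals $\Phi(x)$ for some $x\in B_4$ with $G(x)\leq Ka$. If $x\notin E$, then $G(x)\leq\delta a$, so that $|x-y|\leq\delta$ and $x\in F$. Hence
\[
B_{1-\delta}\subset\Phi(E)\cup\Phi(F).
\]
Since $\|D\Phi\|\leq1+G/a$, we obtain from \eqref{eq:area} that
\[
(1-\delta)^N|B_1|\leq(1+K)^N|E|+(1+\delta)^N|F|.
\]
We divide by $(1+\delta)^N$ and use \eqref{eq:small} together with
\[
\Big(\frac{1-\delta}{1+\delta}\Big)^N\geq(1-2\delta)^N\geq1-\frac\theta2.
\]
This gives $|F|>(1-\theta)|B_1|$. The lemma follows, because $G\leq\delta a\leq Ma_0$ in $F$.
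\end{proof}

Two subsets of a ball, each filling more than half of it, have a common point. This is all we need to reduce the oscillation.

\begin{lemma}[Oscillation lemma]\label{lem:osc}
There is a universal $\lambda\in[\frac12,1)$ such that if $\rho\geq0$, $\eps\leq\eps_0r$, and $u$ is a bounded Borel function with $\L_\eps^+u\geq-\rho$ and $\L_\eps^-u\leq\rho$ in $B_{6r}(x)$, then
\[
\osc_{B_r(x)}u\leq\lambda\osc_{B_{6r}(x)}u+2r^2\rho.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we may assume that $x=0$ and $r=1$. We may also assume that $\rho>0$, since the case $\rho=0$ follows by passing to the limit. Let $s=\inf_{B_6}u$ and $S=\sup_{B_6}u$. Both $u-s$ and $S-u$ satisfy \eqref{eq:super}, and their mollifications are $U-s$ and $S-U$. We apply Lemma~\ref{lem:measure} to each of them with $\theta=\frac12$ and $M=M(\frac12)$. The two exceptional sets cannot cover $B_1$, so there is $\xi\in B_1$ such that
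\[
U(\xi)-s\leq M\Big(\inf_{B_1}u-s+\rho\Big)
\qquad\text{and}\qquad
S-U(\xi)\leq M\Big(S-\sup_{B_1}u+\rho\Big).
\]
Adding these inequalities, we get
\[
S-s\leq M\Big(S-s-\osc_{B_1}u+2\rho\Big),
\]
which is the claim with $\lambda=1-1/M$.
\end{proof}

\section{Proof of the H\"older estimate}\label{sec:holder}

It remains to carry out the standard iteration of Lemma~\ref{lem:osc}, which we stop at a scale comparable to $|x-z|+\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:pucci}]
Let $\rho=\|f\|_\infty$, and define $\gamma\in(0,1)$ by $6^{-\gamma}=\lambda$. Fix $x,z\in B_R$. Then $B_R(x)\subset B_{2R}$, and we set
\[
\omega(t)=\osc_{B_t(x)}u+t^2\rho\qquad\text{for }0<t\leq R.
\]
The function $\omega$ is nondecreasing. Since $36\lambda\geq3$, Lemma~\ref{lem:osc} gives
\[
\omega(t)\leq\lambda\osc_{B_{6t}(x)}u+3t^2\rho\leq\lambda\,\omega(6t)
\qquad\text{for }\frac\eps{\eps_0}\leq t\leq\frac R6.
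\]
Let $r=|x-z|+\eps/\eps_0$. If $r\leq R$, take the integer $k\geq0$ with $6^kr\leq R<6^{k+1}r$. As $z\in B_r(x)$, we have
\[
|u(x)-u(z)|\leq\omega(r)\leq\lambda^k\omega(R)
\leq\Big(\frac{6r}R\Big)^\gamma\Big(2\sup_{B_{2R}}|u|+R^2\rho\Big).
\]
If $r>R$, the resulting bound for $|u(x)-u(z)|$ is trivial. Finally, we have $r^\gamma\leq\eps_0^{-\gamma}(|x-z|^\gamma+\eps^\gamma)$, so \eqref{eq:holder} holds with $C=2(6/\eps_0)^\gamma$.
\end{proof}

\section{Hitting probabilities and a generalization}\label{sec:hitting}

In \cite{ABP23}, the H\"older estimate is deduced from a lower bound for the probability of reaching a set of positive measure, which is Theorem~5.7 there. We now check that this bound is also a consequence of Lemma~\ref{lem:measure}.

Assume that $x\mapsto\nu_x(E)$ is Borel for every Borel set $E$, and let $(X_k)_{k\geq0}$ be the Markov chain described after \eqref{eq:dpp}. Let $Q_\ell$ be the open cube of side $\ell$ centered at the origin. We denote by $T_A$ the first $k\geq0$ with $X_k\in A$, and by $\tau$ the first $k\geq0$ with $X_k\notin Q_{10\sqrt N}$.

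\begin{corollary}
There is a nondecreasing function $\varphi:(0,1]\to(0,1)$, depending only on $N$, $\Lambda$ and $\beta$, such that
\[
\P^x(T_A<\tau)\geq\varphi(|A|)
\]
whenever $\eps\leq\eps_0/2$, $x\in Q_1$, and $A\subset Q_1$ is a Borel set with $|A|>0$.
\end{corollary}

\begin{proof}
The Borel function $u(x)=\P^x(T_A<\tau)$ takes values in $[0,1]$ and equals $1$ in $A$. By the Markov property, it solves \eqref{eq:dpp} with $f=0$ in $Q_{10\sqrt N}\setminus A$. Hence $\L_\eps^-u\leq0$ in all of $Q_{10\sqrt N}$. This cube contains $B_{6r}$ for $r=5\sqrt N/6$.

Let $\theta=|A|/(2|B_r|)$ and $h=\chi_A*\phi_\eps$. Then $h\leq\min\{1,U\}$, and $h$ vanishes outside $B_r$ because $A\subset B_{\sqrt N/2}$ and $\eps\leq\frac12$. Therefore
\[
2\theta|B_r|=\int h\leq|B_r\cap\{U>\theta\}|+\theta|B_r|,
\]
that is, $|B_r\cap\{U>\theta\}|\geq\theta|B_r|$. We apply Lemma~\ref{lem:measure} to $u(r\,\cdot)$, with step size $\eps/r\leq\eps_0$ and an arbitrary $\rho>0$. It follows that $\theta<M(\theta)(\inf_{B_r}u+\rho)$. Letting $\rho\to0$, we get $u\geq\theta/M(\theta)$ in $B_r\supset Q_1$. The explicit value of $M$ shows that $\theta/M(\theta)$ is nondecreasing in $\theta$.
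\end{proof}

\begin{remark}
The symmetry of the measures $\nu_x$ is not essential. Replace the $\alpha$-term in Definition~\ref{def:pucci} by the infimum, respectively the supremum, of $\int u(x+\eps z)\,d\nu(z)$ over all probability measures $\nu$ on $B_\Lambda$ with $\int z\,d\nu(z)=0$. For such measures we still have $\int q(x+\eps z)\,d\nu(z)\leq q(x)+\frac12\Lambda^2a\eps^2$, so \eqref{eq:mean} remains valid and the rest of the proof is unchanged. Thus Theorem~\ref{thm:pucci} holds for these operators, and Theorem~\ref{thm:dpp} holds whenever each $\nu_x$ has mean zero.
\end{remark}

\end{document}
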